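\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gates}{\operatorname{gates}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The Dimension of Axis Bundles over a Fibered Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

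\begin{document}

\begin{abstract}
Let $G$ be a free-by-cyclic group with nongeometric fully irreducible monodromy. We show that on each component of the symmetrized BNS cone of $G$, the dimension of the axis bundle of the monodromy is the minimum of finitely many integral linear functions of the cohomology class, up to an explicit correction of $0$ or $1$. The classes with a lone axis are exactly the integral points of the cone on one affine hyperplane. We also give an example in which one linear function does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov mapping class has one axis in Teichm\"uller space. For a nongeometric fully irreducible automorphism $\varphi$ of the free group $F_N$, the corresponding object in outer space $CV_N$ \cite{CV86} is the \emph{axis bundle} $\cA_\varphi$ of Handel and Mosher \cite{HM11}. It is a union of fold lines and can have large dimension. Mosher and Pfaff \cite{MP16} determined when an ageometric $\varphi$ has a \emph{lone axis}, meaning that $\cA_\varphi$ is a single line. Pfaff and Tsang \cite{PT25} decomposed $\cA_\varphi$ into branched cubes and found that its local dimension can vary.

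The group $G=F_N\rtimes_\varphi\ZZ$ may split in many other ways. Let $\Sigma(G)$ be its BNS invariant \cite{BNS87}. We call a component of $\RR_+\cdot(\Sigma(G)\cap-\Sigma(G))\subseteq H^1(G;\RR)$ a \emph{fibered cone}, after Thurston's picture for 3-manifolds \cite{Thu86}. A primitive integral class $\alpha$ in a fibered cone has free kernel of finite rank $N_\alpha$. Its monodromy $\varphi_\alpha$ is again nongeometric and fully irreducible, by work of Dowdall--Kapovich--Leininger \cite{DKL1,DKL3} and Mutanguha \cite{Mut21}.

Plummer \cite[Theorems 1.1 and 3.6]{Plu25} proved that, for each $k$, the classes with $\dim\cA_{\varphi_\alpha}\le k$ are projectively discrete. His argument bounds the dimension from below near a given rational ray. Here we determine the form of the dimension function on the whole of every fibered cone.

Call $\varphi$ \emph{exceptional} if its attracting lamination is orientable and it has a train track representative with exactly two gates at every vertex. Put $\eps(\varphi)=1$ in this case and $\eps(\varphi)=0$ otherwise.

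\begin{theorem}\label{thm:main}
Let $G$ be the mapping torus group of a nongeometric fully irreducible automorphism, and let $C$ be any fibered cone of $G$. There is a finite set $S\subset H_1(G;\ZZ)$, each element of which is positive on $C$, such that
\[
\dim\cA_{\varphi_\alpha}=\min_{s\in S}\alpha(s)-\eps(\varphi_\alpha)
\]
for every primitive integral $\alpha\in C$. If some $\varphi_\alpha$ is exceptional, then the minimum is $2N_\alpha-2$ for all $\alpha$, and the exceptional classes are either all the primitive classes of $C$ or those in one residue class mod $2$.
\end{theorem}

One homology class is enough to detect lone axes.

\begin{theorem}\label{thm:lone}
For $G$ and $C$ as above, there is $s_0\in H_1(G;\ZZ)$ such that a primitive integral class $\alpha\in C$ has lone axis monodromy if and only if $\alpha(s_0)=1$.
\end{theorem}

Plummer found such a hyperplane for one particular group \cite[Theorem 4.1]{Plu25}. His discreteness theorem is contained in the following consequence of Theorem~\ref{thm:main}. It also excludes accumulation at irrational rays of $C$, and it says when discreteness can be replaced by finiteness.

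\begin{corollary}\label{cor:finite}
Let $P_k$ be the set of primitive integral $\alpha\in C$ with $\dim\cA_{\varphi_\alpha}\le k$. Then $P_k$ lies in finitely many affine hyperplanes that miss the origin, and it has finite intersection with every closed cone contained in $C\cup\{0\}$. The sets $P_k$ are all finite if and only if every $s\in S$ is positive on $\overline C\setminus\{0\}$.
\end{corollary}

Since $N_\alpha-1$ is linear on $C$, one might expect that $S$ can be taken to be a single class. This is false.

\begin{theorem}\label{thm:example}
The automorphism $a\mapsto caca\inv c\inv$, $b\mapsto cac^{-2}$, $c\mapsto bc$ of $F_3$ is nongeometric and fully irreducible. The function $\alpha\mapsto\min_{s\in S}\alpha(s)$ on its fibered cone is not linear on any neighborhood of the class dual to this splitting.
\end{theorem}

We prove Theorem~\ref{thm:main} by showing that $\dim\cA_{\varphi_\alpha}+\eps(\varphi_\alpha)$ is concave in $\alpha$. The proof gives a formula for $s_0$, but not for $S$. The main step is that $\dim\cA_\varphi+\eps(\varphi)$ is multiplicative under passage to finite index subgroups of $F_N$. For this we replace quotients of a graph by quotients of its chain complex, and descend from a Galois cover as Friedman does for the maximum excess of a sheaf \cite{Fri15}. We then show that the linearized problem has the same optimum as the original one. That statement was suggested by Jaikin-Zapirain's theorem on compressed subgroups \cite{JZ24}, and its proof uses a tower of double covers in the manner of \cite{SW58}.

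Section~\ref{sec:background} contains background. In Section~\ref{sec:dimension} we express $\dim\cA_\varphi$ as a maximal number of illegal turns, and in Section~\ref{sec:covers} we study this number in finite covers. Section~\ref{sec:cone} proves Theorems~\ref{thm:main} and~\ref{thm:lone} and Corollary~\ref{cor:finite}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

\section{Background}\label{sec:background}

\subsection{Graph Maps}

A \emph{morphism} is a continuous map of graphs that is injective on each edge of some subdivision. A finite chain of morphisms of finite graphs can be made simplicial by subdividing the last graph and pulling back. The \emph{gates} of a morphism $\theta:\Delta\to\Gamma$ at a point $v$ are the classes of directions at $v$ with the same image. We put
\[
g(\theta)=\sum_{v\in\Delta}\bigl(\gates(v)-2\bigr).
\]
Postcomposing $\theta$ with a morphism cannot increase $g(\theta)$.

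Our \emph{train track maps} $f:\Theta\to\Theta$ \cite{BH92} are always expanding and irreducible, with iterated preimages of vertices dense. We give $\Theta$ the eigenmetric, in which $f$ stretches edges uniformly by $\lambda>1$. We do not require $f$ to be a homotopy equivalence. If it is one, we call it a \emph{representative} of the outer automorphism it induces. The gates of $f$ are those of the morphism $f^n$ for large $n$, and a turn is \emph{illegal} if its directions lie in one gate.

A turn is \emph{taken} if some iterate of an edge crosses it. Equivalently, some iterate of $J$ crosses it, where $J$ is any fixed open arc inside an edge. The \emph{local Whitehead graph} at $v$ has the directions at $v$ as vertices and the taken turns as edges. For periodic $v$, the \emph{stable Whitehead graph} $\SW(v)$ is the subgraph spanned by the periodic directions. It has one vertex in each gate. We put
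\[
\sigma(f)=\sum_{v\text{ periodic}}\bigl(|\SW(v)|-2\bigr),
\]
where $|\cdot|$ counts vertices. The \emph{stable quotient} of $f$ is the injective endomorphism that $f$ induces on $\pi_1(\Theta)/\bigcup_n\ker f_*^n$.

\begin{theorem}[{\cite[Theorem 1.1]{DKL3}}]\label{thm:dkl}
For every train track map $f:\Theta\to\Theta$ there is a train track map $\bar f:\bar\Theta\to\bar\Theta$ inducing the stable quotient of $f$ on $\pi_1(\bar\Theta)$. Moreover there are graph maps $\Phi:\Theta\to\bar\Theta$ and $\iota:\bar\Theta\to\Theta$ and an integer $K\ge1$ with
\[
\Phi f=\bar f\Phi,\qquad \iota\bar f=f\iota,\qquad \iota\Phi=f^K,\qquad \Phi\iota=\bar f^K.
\]
\end{theorem}

The maps $\Phi$ and $\iota$ are onto. They send taken turns to taken turns, as one sees by choosing an arc $J$ whose image lies in one edge. Their compositions permute the periodic points and induce isomorphisms of stable Whitehead graphs. Hence $\Phi$ identifies the periodic points and stable Whitehead graphs of $f$ with those of $\bar f$.

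\begin{example}[Running Example]\label{ex:running}
On the rose with edges $a,b,c$, let
\[
f(a)=cac\bar a\bar c,\qquad f(b)=ca\bar c\bar c,\qquad f(c)=bc.
\]
The word $f(\bar bab)$ reduces to $c$, so $f_*$ is onto and is an automorphism. The gates are $\{a,\bar a,b,\bar b\}$, $\{c\}$ and $\{\bar c\}$. The three edge images cross the legal turns $\{\bar c,a\}$, $\{\bar a,c\}$, $\{\bar a,\bar c\}$, $\{c,\bar c\}$, $\{\bar b,c\}$, and iteration adds $\{b,c\}$ and $\{b,\bar c\}$. So $f$ is a train track map, its local Whitehead graph is connected, and its stable Whitehead graph is the triangle on $b,c,\bar c$. Its transition matrix is primitive.

Any two of the words
\[
f(a)=cac\bar a\bar c,\quad f(\bar a)=ca\bar c\bar a\bar c,\quad f(b)=ca\bar c\bar c,\quad f(\bar b)=cc\bar a\bar c
\]
diverge at a legal turn before either ends. So the image of a path with one illegal turn tightens to a legal path. An indivisible periodic Nielsen path has exactly one illegal turn \cite[Lemma 3.4]{BH92}, so $f$ has no periodic Nielsen paths. It follows that $f_*$ is nongeometric, and it is fully irreducible by Pfaff's criterion \cite[Proposition 4.1]{Pfa13}.
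\end{example}

\subsection{Axis Bundles}

From now on $\varphi$ is nongeometric and fully irreducible, so $N\ge3$. Let $f:\Gamma\to\Gamma$ be a representative. Its local Whitehead graphs are connected \cite{BFH97}. For $n\in\ZZ$ let $T_n$ be the universal cover of $\Gamma$, with metric scaled by $\lambda^{-n}$ and action twisted by $\varphi^n$. Then $f$ lifts to equivariant maps $T_n\to T_{n+1}$. Their metric direct limit is the attracting tree $T_+$. The limit maps $h_n:T_n\to T_+$ are onto and are isometric on legal paths.

Let $\Lambda$ be the attracting lamination. Its leaves are legal lines in each $T_n$, and the turns they cross are the taken turns. A periodic direction $d$ determines a legal ray $R_d$, obtained by iterating the edge in that direction. If $\{d,d'\}$ is an edge of $\SW(v)$, then $R_d\cup R_{d'}$ is a leaf.

A \emph{weak train track} is a free minimal simplicial metric $F_N$-tree $T$ with an equivariant map $h:T\to T_+$ that is isometric on each leaf of $\Lambda$ realized in $T$. By \cite[Theorem 1.1]{HM11}, $\cA_\varphi$ is the image of the set of weak train tracks in $CV_N$. Two equivariant maps $T\to T_+$ are a bounded distance apart, so no nontrivial rescaling of a weak train track is a weak train track.

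We use one elementary fact about trees.
\begin{itemize}
\item[$(*)$] If $d(x,x')\le R$ and $d(y,y')\le R$, then $[x',y']$ contains every point of $[x,y]$ at distance more than $R$ from both $x$ and $y$.
\end{itemize}
Applied in $T_m$ for large $m$, it has the following consequence.
\begin{itemize}
\item[$(**)$] If two legal segments of $T_0$ have the same image in $T_+$, then corresponding compact subsets of their interiors are identified pointwise in $T_m$ for large $m$.
\end{itemize}

\subsection{Fibered Cones}\label{sec:cones}

By Kielak \cite[Theorem 5.29]{Kie20}, there is an integral polytope in $H_1(G;\RR)$ with some vertices marked, such that a class represents a point of $\Sigma(G)$ exactly when its minimum on the polytope is attained only at a marked vertex. If a primitive class $\alpha$ has finitely generated kernel, then the width of the polytope in the direction $\alpha$ is $-\chi(\ker\alpha)$ \cite{FK18,Kie20}. So each fibered cone $C$ is an open convex rational polyhedral cone, and there is $e_C\in H_1(G;\ZZ)$ with
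\begin{equation}\label{eq:rank}
N_\alpha-1=\alpha(e_C)\qquad\text{for all primitive integral }\alpha\in C.
\end{equation}

Let $X=\Gamma\times[0,1]/(x,1)\sim(f(x),0)$ be the mapping torus of $f$, with its suspension semiflow $\psi$. Suppose $C$ contains the class dual to $\varphi$. By \cite{DKL2} (see the summary in \cite[Section 3]{DKL3}), every primitive integral $\alpha\in C$ is represented by a map $X\to\RR/\ZZ$ that is strictly increasing along orbits. This is stated there for the folded mapping torus, and we compose with the quotient map from $X$.

\section{The Dimension of an Axis Bundle}\label{sec:dimension}

\subsection{Fully Split Representatives}

We first find one representative from which the whole axis bundle can be reached by folding. The results of this subsection are variations on constructions of Handel and Mosher; compare \cite[Lemma 4.3 and Section 5]{HM11}.

\begin{definition}
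A train track map is \emph{fully split} if each of its stable Whitehead graphs is connected and has no cut vertex.
\end{definition}

\begin{lemma}\label{lem:split}
The automorphism $\varphi$ has a fully split representative.
\end{lemma}

\begin{proof}
Start with any representative $f:\Gamma\to\Gamma$. Its stable Whitehead graphs are connected, being images of local Whitehead graphs. Recall that a \emph{block} of a graph is a maximal connected subgraph without a cut vertex. Call two taken turns at a vertex $v$ equivalent if, for large $n$, their images under $Df^n$ lie in the same block of $\SW(f^n(v))$.

Fix a small $\delta>0$. On each half-edge choose a point that eventually maps to a vertex, at distance between $\delta/\lambda$ and $\delta$ from the initial vertex. These points are the tips of a star $B_v$ around each vertex $v$. For each equivalence class $\kappa$ at $v$, let $B_\kappa$ be a copy of the union of the legs of $B_v$ that occur in turns of $\kappa$. Replace $B_v$ by the union $B_v'$ of these copies, attached only at their tips. This gives a graph $\Gamma'$ and a projection $\pi:\Gamma'\to\Gamma$. Each leaf has a preferred lift, which uses $B_\kappa$ when the leaf crosses a turn of $\kappa$. These lifts cover $\Gamma'$.

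Lift $f$ to $f':\Gamma'\to\Gamma'$ by sending the center of $B_\kappa$ to that of $B_{Df(\kappa)}$ and using preferred lifts outside the stars. The definitions agree at the tips, since $f$ sends tips outside the open stars. The map $f'$ carries preferred lifts to preferred lifts. With the centers and the finite forward orbits of the tips as vertices, it is a train track map. It is irreducible because the $f$-iterates of any arc cross every taken turn. Its periodic vertices are centers, and their stable Whitehead graphs are blocks of those of $f$. So $f'$ is fully split.

Each $B'_v$ is connected, so $\pi_*$ is onto and its kernel is normally generated by the groups $\pi_1(B_v')$. The restriction of $f'$ to $B_v'$ is homotopic to the simplicial map $B_v'\to B_{f(v)}'$ induced by $Df$. A high iterate of these maps lands in the incidence graph of the vertices and blocks of a stable Whitehead graph, which is a tree. Hence the stable quotient of $f'$ is $\varphi$, and Theorem~\ref{thm:dkl} gives the required representative.
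\end{proof}

For the rest of this section, $f:\Gamma\to\Gamma$ is a fully split representative of $\varphi$.

\begin{lemma}\label{lem:below}
For every weak train track $(T,h)$ there are $n$ and a surjective equivariant map $\rho:T_{-n}\to T$, isometric on leaves, with $h\rho=h_{-n}$.
\end{lemma}

\begin{proof}
Choose an equivariant quasi-isometry $u:T_0\to T$. Then $hu$ is a bounded distance from $h_0$, so the realizations of a leaf $\ell$ in $T_0$ and in $T$ have the same image in $T_+$. Let $\rho_\ell$ be the isometry from the first realization to the second with $h\rho_\ell=h_0$. It is a bounded distance from $u$, uniformly in $\ell$. By $(*)$ there is therefore an $R$ such that, if $\ell$ and $\ell'$ share the segment of radius $R$ about $x\in T_0$, then $\rho_\ell(x)$ lies on $\ell'$. In that case $\rho_\ell(x)=\rho_{\ell'}(x)$.

Let $v\in T_0$ lie over a periodic vertex. For an edge $\{d,d'\}$ of $\SW(v)$ put $x_{dd'}=\rho_\ell(v)$, where $\ell=R_d\cup R_{d'}$. We claim that these points coincide. For adjacent edges $\{d,d'\}$ and $\{d,d''\}$, the rays in $T$ from $x_{dd'}$ and $x_{dd''}$ to the end of $R_d$ both map isometrically onto $h_0(R_d)$. So the interior of $[x_{dd'},x_{dd''}]$ maps into $h_0(R_d)\setminus\{h_0(v)\}$. These sets are disjoint for different $d$. An embedded cycle in $\SW(v)$ thus gives a closed path in $T$ made of segments with disjoint interiors, and in a tree such segments are all degenerate. Since $f$ is fully split, any two edges of $\SW(v)$ lie on an embedded cycle. This proves the claim.

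For large $n$, every vertex $y$ of $T_{-n}$ maps to such a point $v$, and every leaf through $y$ agrees with one of the leaves $R_d\cup R_{d'}$ on the segment of radius $R$ about $v$. So $\rho(y)=\rho_\ell(v)$ does not depend on the leaf $\ell$ through $y$. Every edge of $T_{-n}$ lies on a leaf, so $\rho$ extends isometrically over edges and agrees with $\rho_\ell$ along each leaf $\ell$. It is onto because $T$ is minimal.
\end{proof}

In particular, the leaves cover $T$. The map $h$ defines gates on $T$, at least two at each point, and we define $g(h)$ by summing $\gates(v)-2$ over $T/F_N$. Put
\[
g(\varphi)=\min_{(T,h)}g(h),\qquad D(\varphi)=2N-2-g(\varphi).
\]
Since $\sum(\val(v)-2)=2N-2$, we have
\begin{equation}\label{eq:D}
D(\varphi)=\max_{(T,h)}\ \sum_{v\in T/F_N}\bigl(\val(v)-\gates(v)\bigr).
\end{equation}
These numbers are the same for $\varphi$ and its positive powers.

A \emph{stage} of $f$ is a factorization $\Gamma\xrightarrow{\rho}\Delta\xrightarrow{\theta}\Gamma$ of some $f^n$ into morphisms, with $\rho$ onto and $\theta$ a homotopy equivalence.

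\begin{lemma}\label{lem:stage}
The number $g(\varphi)$ is the minimum of $g(\theta)$ over all stages of $f$.
\end{lemma}

\begin{proof}
Given a stage, pull back the metric of $T_n$ to the universal cover of $\Delta$. This gives a weak train track with $g(h)\le g(\theta)$.

Conversely, let $(T,h)$ be a weak train track. By Lemma~\ref{lem:below}, after reindexing we have $\rho:T_0\to T$. Call a point of $T$ \emph{singular} if it has at least three gates. Folding each gate at a singular point by a small amount does not change $g(h)$. So we may assume that $h$ is injective on a small closed ball about each singular point. Choose these balls equivariantly and disjoint.

Suppose $\rho(x)=\rho(x')$ is not singular. Every direction at $x$ or $x'$ lies on a leaf, and the images of these leaves in $T_+$ agree near $h_0(x)$. By $(**)$, for large $m$ the map $T_0\to T_m$ identifies all pairs near $(x,x')$ that are identified by $\rho$. By cocompactness, there is an $m$ for which $T_0\to T_m$ is constant on every fiber of $\rho$ over the complement of the open balls.

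Let $T'$ be the image of $T_0$ in $T\times T_m$. It is a connected graph, and $T'\to T$ is a homeomorphism over the complement of the open balls. Let $B$ be one of the balls, with $k$ legs, and let $B'$ be its preimage in $T'$. Since $h$ is injective on $B$, the graph $B'$ embeds in $T_m$. Each of the $k$ complementary pieces of $T'$ is attached to $B'$ at one point, so $B'$ is connected. Thus $B'$ is a finite tree, $T'$ is a tree, and the sum of $\val_{T'}(v)-2$ over $v\in B'$ is $k-2$. Hence $g(T'\to T_+)\le g(h)$. For large $m'$, the maps $T'\to T_{m'}$ and $T'\to T_+$ have the same gates. So $T'/F_N$ is a stage with $g(\theta)\le g(h)$.
\end{proof}

\begin{corollary}\label{cor:sigma}
We have $\sigma(f)\le g(\varphi)\le 2N-3$. The conditions $g(\varphi)=0$ and $\sigma(f)=0$ are equivalent, and they hold exactly when $\varphi$ has a representative with two gates at every vertex.
\end{corollary}

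\begin{proof}
In any stage, distinct periodic points $v$ have distinct images $\rho(v)$, and $\rho(v)$ has at least $|\SW(v)|$ gates. This gives the first inequality. The second holds because $f$ has an illegal turn. If $\sigma(f)=0$, then $f$ has two gates everywhere, since the gates at $v$ inject into those at $f(v)$. Any representative with two gates everywhere shows that $g(\varphi)=0$.
\end{proof}

\subsection{Counting Illegal Turns}

Let $\Delta$ be a finite connected graph whose directions are partitioned into gates, at least two at each vertex. If $v$ has exactly two gates, order them. Let $\delta_v\in\RR^{E(\Delta)}$ assign to an edge the number of its ends in the first gate minus the number in the second.

\begin{lemma}\label{lem:independent}
The vectors $\delta_v$ satisfy at most one linear relation up to scale. If there is a relation, then every vertex has two gates, and the edges can be oriented so that at each vertex one gate is incoming and the other is outgoing.
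\end{lemma}

\begin{proof}
Suppose $\sum t_v\delta_v=0$. Label the ends of edges at $v$ by $t_v$ or $-t_v$ according to their gate, and label ends at the remaining vertices by $0$. The two ends of each edge have opposite labels. By connectedness, one label determines all the others, and they all have the same absolute value. If it is nonzero, the signs give the orientation.
\end{proof}

The lower bound in the next proposition refines \cite[Lemma 3.4]{Plu25}. The same families of simultaneous folds form the branched cubes of \cite{PT25}.

\begin{proposition}\label{prop:dimension}
We have $\dim\cA_\varphi=D(\varphi)-\eps(\varphi)$.
\end{proposition}

\begin{proof}
Write $D=D(\varphi)$. In this proof we ignore vertices of valence two.

Take a stage $\Delta$ with $g(\theta)=g(\varphi)$. Fold each gate with $j$ directions by small distinct amounts, creating $j-1$ trivalent vertices with two gates. Now $\Delta$ has $D$ such vertices, and they are its only vertices with two gates. Folding them further by small amounts $t_v\ge0$ gives weak train tracks on the same marked graph, with edge lengths changed by $\sum\pm t_v\delta_v$. An orientation as in Lemma~\ref{lem:independent} would orient $\Lambda$, and we would have $g(\varphi)=0$. So the $\delta_v$ are independent unless $\varphi$ is exceptional. We obtain a convex set of weak train tracks of dimension at least $D-\eps(\varphi)$, and it embeds in $\cA_\varphi$.

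For the upper bound, fix an open simplex of $CV_N$ and orbit representatives $v_i$ for the vertices of its tree. If $(T,h)$ is a weak train track over this simplex, then $h$ is isometric on edges. So the edge lengths are fixed Lipschitz functions of the points $h(v_i)\in T_+$, of the form $d(h(v_i),w\,h(v_j))$ with $w\in F_N$. The tree $T_+$ is a countable union of arcs and so has countably many branch points. A vertex with at least three gates maps to a branch point, and by \eqref{eq:D} at most $D$ of the $v_i$ have two gates. Hence the possible length vectors lie in countably many Lipschitz images of subsets of $\RR^D$.

Suppose $\varphi$ is exceptional, so that $D=2N-2$. We show that $D-1$ parameters suffice. Since $T/F_N$ has at most $2N-2$ vertices, we may assume that they all have two gates. By \cite[Theorem B]{DGT}, the trees $T_m$ have compatible invariant orientations in which leaves are directed lines. By $(**)$, leaves that overlap in $T_+$ induce the same orientation on the overlap. So each vertex $v$ of $T$ has one incoming and one outgoing gate. Move every $h(v)$ the same small distance along the image of its outgoing gate. This changes none of the distances that give the edge lengths. We can choose the distance so that $h(v_1)$ lands in a fixed countable set meeting every arc of $T_+$, which removes one parameter.

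Thus $\cA_\varphi$ meets each open simplex in a set of Hausdorff dimension, and hence topological dimension, at most $D-\eps(\varphi)$. These are countably many $F_\sigma$ subsets of $\cA_\varphi$, so the sum theorem for dimension finishes the proof.
\end{proof}

\begin{example}
Exceptional automorphisms exist. The cube of the Tribonacci automorphism $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$ is represented by $a\mapsto bacabaa$, $b\mapsto bacaba$, $c\mapsto baca$. This map is positive and has two gates, so $D=4$ and the axis bundle has dimension $3$.
\end{example}

For ageometric $\varphi$, the next statement is a form of the criterion of Mosher and Pfaff \cite{MP16}. We include a proof that does not need this hypothesis.

\begin{proposition}\label{prop:lone}
The automorphism $\varphi$ has a lone axis if and only if $\sigma(f)=2N-3$.
\end{proposition}

\begin{proof}
Each condition implies $D(\varphi)=1$. For the second this is Corollary~\ref{cor:sigma}. For the first it is Proposition~\ref{prop:dimension}, since in the exceptional case the dimension is $2N-3\ge3$. We assume $D(\varphi)=1$ and deduce both conditions. No simplicial $F_N$-tree embeds equivariantly in $T_+$, so by \eqref{eq:D} every weak train track has exactly one orbit of illegal turns.

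Let $T$ be a weak train track, and choose $m$ so that $T_m$ has smaller covolume. The map $T_{-n}\to T$ of Lemma~\ref{lem:below} and the map $T_{-n}\to T_m$ are finite compositions of folds \cite{Sta83}, through weak train tracks. There is never a choice of turn to fold, so the first fold path is an initial part of the second. Hence $\cA_\varphi$ is the periodic fold line of $f$.

On each graph in a fold decomposition of $f$, let $\mu$ be the measure giving mass $\gates(v)-2$ to $v$, with gates defined by the map to $T_+$. Its total mass is always $2N-3$. A fold identifies two vertices and does not change the number of gates at any other vertex, so it pushes $\mu$ forward to $\mu$. Thus $f_*\mu=\mu$. It follows that $\mu$ is supported on periodic points, and $\sigma(f)=2N-3$.
\end{proof}

\section{Folding in Finite Covers}\label{sec:covers}

A map lifted to a finite cover has many factorizations that are not lifts. We show that they have no fewer gates per sheet than the best lift. For the next section we need to allow intermediate graphs whose rank is too large.

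\begin{theorem}\label{thm:covers}
Let $u:\Gamma_0\to\Gamma_1$ be a surjective morphism of finite connected graphs that is a homotopy equivalence and has at least two gates at every point. Let $g_0$ be the minimum of $g(\theta)$ over factorizations $u=\theta\rho$ with $\rho$ onto and $\theta$ a homotopy equivalence. Let $u':\Gamma_0'\to\Gamma_1'$ be the pullback of $u$ to a regular cover of degree $m$. Then every factorization $\Gamma_0'\xrightarrow{\rho'}\Delta'\xrightarrow{\theta'}\Gamma_1'$ of $u'$ with $\rho'$ onto satisfies
\[
g(\theta')+g_0\bigl(\chi(\Gamma_1')-\chi(\Delta')\bigr)\ge m\,g_0.
\]
\end{theorem}

\subsection{Graded Subcomplexes}

Subdivide $\Gamma_1$ so that the given maps are simplicial. Call the vertices of $\Gamma_1$ \emph{marked}, and then cut each edge into three. Now there are no loop edges, and no edge has two marked endpoints. All graphs below map simplicially to $\Gamma_1$, and their marked vertices are those over marked vertices.

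Let $\cC$ be the cellular chain complex of $\Gamma_0$ with coefficients in $\mathbb F_2$. Let $\cK$ be the kernel of its map to the chain complex of $\Gamma_1$. Then $\cK$ is acyclic. So every subcomplex $\cF\subseteq\cK$ has $H_1(\cF)=0$ and $\chi(\cF)\ge0$, with equality exactly when $\cF$ is acyclic.

An \emph{intermediate graph} is a graph $Y$, of any rank, with a simplicial factorization $\Gamma_0\to Y\to\Gamma_1$ of $u$ whose first map is onto. For a cell $\tau$ of $Y$, let $\cC_\tau$ be the span of the cells over $\tau$. A \emph{$Y$-subcomplex} is a subcomplex $\cF\subseteq\cC$ that is the direct sum of the spaces $\cF_\tau=\cF\cap\cC_\tau$. For an edge $e$ of $Y$ with endpoint $x$, let $\partial_x:\cC_e\to\cC_x$ be the corresponding component of the boundary map. Then a $Y$-subcomplex is a family of subspaces with $\partial_x\cF_e\subseteq\cF_x$. Every $Y$-subcomplex is also a $\Gamma_1$-subcomplex.

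Suppose a $Y$-subcomplex has $H_0(\cF)=0$. Each element of $\cF_x$ is then a boundary, so it has an even number of terms. Applying $\partial_x$ shows the same for each $\cF_e$. Therefore
\begin{equation}\label{eq:even}
H_0(\cF)=0\quad\Longrightarrow\quad \cF\subseteq\cK\text{ and $\cF$ is acyclic.}
\end{equation}

For a complex $\cQ$ graded by the cells of $Y$, and a marked vertex $x$, put
\[
w_x(\cQ)=\sum_{e\ni x}\dim\cQ_e-2\dim\cQ_x,\qquad w(\cQ)=\sum_{x\text{ marked}}w_x(\cQ).
\]
The number $w$ depends only on the induced grading by $\Gamma_1$, and it is additive in short exact sequences. On the chain complex of $Y$ it takes the value
\[
w(Y)=\sum_{x\text{ marked}}(\val(x)-2)\ \ge\ g(Y\to\Gamma_1).
\]
The inequality holds because unmarked vertices of $\Gamma_1$ have valence two.

Let $\cQ=\cC/\cF$ for a $Y$-subcomplex $\cF$. Order the edges at a marked vertex $x$ of $Y$ as $e_1,\dots,e_k$. Let $E_i$ be the set of edges of $\Gamma_0$ over $e_i$. Let $E_i^-\subseteq E_i$ consist of those whose endpoint over $x$ also meets an edge of some $E_j$ with $j<i$. Define $E_i^+$ in the same way with $j>i$. The hypothesis on gates gives $E_i=E_i^-\cup E_i^+$. Let $\cQ_i^\pm$ be the span of $E_i^\pm$ in $\cQ_{e_i}$.

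\begin{lemma}\label{lem:local}
We have $w_x(\cQ)\ge\sum_i\dim(\cQ_i^-\cap\cQ_i^+)$. In particular $w(\cQ)\ge0$.
\end{lemma}

\begin{proof}
The images of the $\cQ_{e_i}$ span $\cQ_x$, and the image of $\cQ_i^-$ lies in the span of the images of the earlier $\cQ_{e_j}$. So $\dim\cQ_x\le\sum_i(\dim\cQ_{e_i}-\dim\cQ_i^-)$. The same holds with $\cQ_i^+$. Add the two inequalities and use $\cQ_{e_i}=\cQ_i^-+\cQ_i^+$.
\end{proof}

\subsection{From Subcomplexes to Graphs}

\begin{proposition}\label{prop:integral}
Every acyclic $\Gamma_1$-subcomplex $\cF$ satisfies $w(\cC/\cF)\ge g_0$.
\end{proposition}

\begin{proof}
Call an acyclic $\Gamma_1$-subcomplex \emph{optimal} if it maximizes $w(\cF)$, or equivalently minimizes $w(\cC/\cF)$. Consider pairs $(Y,\cF)$ where $Y$ is an intermediate graph and $\cF$ is an optimal subcomplex that is also a $Y$-subcomplex. Choose a pair for which $Y$ has as many cells as possible, and put $\cQ=\cC/\cF$. We show that $Y\to\Gamma_1$ is a homotopy equivalence and that $w(Y)\le w(\cQ)$. This gives $g_0\le w(Y)\le w(\cQ)$, as required.

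\emph{Step 1: $Y\to\Gamma_1$ is a homotopy equivalence.} The map is onto on fundamental groups, and free groups are Hopfian. So it suffices to show that the rank of $Y$ is at most that of $\Gamma_0$. If it is larger, some nonzero class in $H^1(Y;\mathbb F_2)$ pulls back to zero. Then $\Gamma_0$ has two lifts to a connected double cover $\widehat Y$ of $Y$. Their images $Y_1,Y_2$ are intermediate graphs. Each has more cells than $Y$, since it maps onto $Y$ and the cover has no section.

The pullback of $\cF$ is a subcomplex $\widehat\cF\subseteq\cC\oplus\cC$ graded by $\widehat Y$. It is acyclic by the transfer sequence $0\to\cF\to\widehat\cF\to\cF\to0$. Let $\cF_1$ be its intersection with the first summand and $\cF_2$ its projection to the second. Then $\cF_i$ is a $Y_i$-subcomplex, and
\[
0\to\cF_1\to\widehat\cF\to\cF_2\to0
\]
is exact. Hence $H_0(\cF_2)=0$. By \eqref{eq:even} the complex $\cF_2$ is acyclic, and so $\cF_1$ is too. Since $w(\cF_1)+w(\cF_2)=2w(\cF)$, both are optimal. This contradicts the choice of $Y$.

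\emph{Step 2: for each edge $e$ at a marked vertex $x$ of $Y$, the following hold.}
\begin{enumerate}
\item[(a)] $\cF_e$ does not split as a direct sum along a nontrivial partition of the edges over $e$.
\item[(b)] $\cF_x=\sum_{e'\ne e}\partial_x\cF_{e'}$, where $e'$ ranges over the other edges at $x$.
\item[(c)] $\cF_e=\{z\in\cC_e:\partial_xz\in\cF_x\}$.
\end{enumerate}

If (a) failed, we could replace $e$ by two parallel edges, contradicting the choice of $Y$.

For (b), let $U$ be the right side and $j=\dim(\cF_x/U)$. Acyclicity gives $\cF_x=U+\partial_x\cF_e$. Replace $\cF_x$ by $U$ and $\cF_e$ by $\cF_e\cap\partial_x\inv(U)$. Both dimensions drop by $j$, so the result is a subcomplex of $\cK$ with $\chi=0$ and is acyclic. The value of $w$ increases by $j$, so $j=0$.

For (c), suppose $z\in\cC_e\setminus\cF_e$ has $\partial_xz\in\cF_x$. Let $y$ be the other endpoint of $e$, which is unmarked. Adjoin $z$ to $\cF_e$ and $\partial_yz$ to $\cF_y$. The result still has $H_0=0$, so it is acyclic by \eqref{eq:even}. The value of $w$ increases by one, a contradiction.

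\emph{Step 3: $w_x(\cQ)\ge\val(x)-2$ at each marked vertex $x$.} Let $V$ be the set of vertices of $\Gamma_0$ over $x$. Form a graph $L$ whose vertices are the edges of $Y$ at $x$, joining $e$ and $e'$ when some element of $V$ meets edges over both.

If $L$ were disconnected, we would get a partition of $V$ along which $\cF_x$ splits, by (b). We could then replace $x$ by two vertices, contradicting the choice of $Y$. So $L$ is connected.

Suppose $e$ is a cut vertex, and write $L-e=L'\sqcup L''$ with no edges between the two nonempty parts. Each element of $V$ meets an edge over $L'$ or an edge over $L''$, but not both. This partitions $V$, and $\cF_x$ splits along the partition by (b). By (c), $\cF_e$ splits along the induced partition of the edges over $e$. That partition is nontrivial because $L$ is connected, contradicting (a).

So $L$ is connected and has no cut vertex. By \cite{LEC67}, its vertices can be ordered $e_1,\dots,e_k$ so that each $e_i$ with $1<i<k$ has both an earlier and a later neighbor. For these $i$, both $E_i^-$ and $E_i^+$ are nonempty. We claim that $\cQ_i^-\cap\cQ_i^+\neq0$. If the two sets share an edge, its class is nonzero, since elements of $\cF_{e_i}$ have an even number of terms. If they are disjoint, then $\cQ_i^-\cap\cQ_i^+=0$ would make $\cF_{e_i}$ split, contrary to (a). Lemma~\ref{lem:local} now gives $w_x(\cQ)\ge k-2$. Summing over $x$ gives $w(\cQ)\ge w(Y)$.
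\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Define $\cC'$ and $\cK'$ for $u'$ as above. On $\Gamma_1'$-subcomplexes $\cG\subseteq\cK'$, consider
\[
\Psi(\cG)=w(\cC'/\cG)+g_0\,\chi(\cG).
\]
This is an affine function of the dimensions of the graded pieces, so
\[
\Psi(\cG_1+\cG_2)+\Psi(\cG_1\cap\cG_2)=\Psi(\cG_1)+\Psi(\cG_2).
\]
Hence the sum of all minimizers of $\Psi$ is a minimizer. It is invariant under the deck group, so it is the pullback of a $\Gamma_1$-subcomplex $\cF\subseteq\cK$. Thus
\[
\min\Psi=m\bigl(w(\cC/\cF)+g_0\,\chi(\cF)\bigr)\ge m\,g_0.
\]
The inequality follows from Proposition~\ref{prop:integral} if $\chi(\cF)=0$, and from Lemma~\ref{lem:local} if $\chi(\cF)\ge1$.

At each marked vertex of $\Delta'$, fold together the edges in each gate. Because we cut edges into three, the resulting graph $\Delta''$ has $\chi(\Delta'')=\chi(\Delta')$ and $w(\Delta'')=g(\theta')$. Let $\cG$ be the kernel of the map from $\cC'$ to the chain complex of $\Delta''$. Then $\Psi(\cG)$ is the left side of the desired inequality.
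\end{proof}

\begin{corollary}
If $\varphi'$ is the restriction of a positive power of $\varphi$ to an invariant subgroup of index $m$ in $F_N$, then $D(\varphi')=mD(\varphi)$.
\end{corollary}

\begin{proof}
The automorphism $\varphi'$ is nongeometric and fully irreducible \cite{Mut21}. By passing to the normal core, it suffices to treat normal subgroups. A lift $f'$ of a power of a fully split representative $f$ is a fully split representative of $\varphi'$. We use Lemma~\ref{lem:stage} for both maps. Lifting stages gives $g(\varphi')\le mg(\varphi)$. Applying Theorem~\ref{thm:covers} to the stages of $f'$ gives the reverse inequality.
\end{proof}

\section{Dimension across a Fibered Cone}\label{sec:cone}

Fix a fibered cone $C$. After changing the splitting of $G$, we may assume that $\varphi$ is the monodromy of a class in $C$. Let $f:\Gamma\to\Gamma$ be a fully split representative, with mapping torus $X$ and semiflow $\psi$. For a closed orbit $o$ of $\psi$, let $k_o$ be the number of periodic directions at a point of $o\cap\Gamma$. It equals $2$ for all but finitely many $o$.

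\subsection{Cross Sections}

We use a version of the cross sections of \cite{DKL2} that can be cut and pasted. A \emph{height function} on a cover of $X$ is a continuous map to $\RR$ or $\RR/\ZZ$ that is strictly increasing along orbits and piecewise linear on the preimage of $\Gamma$. In each square $e\times[0,1]$, a level set is a finite union of graphs of continuous functions over closed intervals of $e$. So level sets are locally finite graphs. In the universal cover, orbits through distinct points of an edge $e$ never merge. Hence flowing one level set forward onto another is a morphism.

\begin{lemma}\label{lem:sections}
Every primitive integral $\alpha\in C$ is represented by a height function $\eta_\alpha:X\to\RR/\ZZ$ such that the first return map $f_\alpha$ of $\Theta_\alpha=\eta_\alpha\inv(0)$ is a train track map with stable quotient $\varphi_\alpha$. The representative $\bar f_\alpha$ given by Theorem~\ref{thm:dkl} is fully split, and
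\begin{equation}\label{eq:sigma}
\sigma(\bar f_\alpha)=\sum_o(k_o-2)\,\alpha(o).
\end{equation}
\end{lemma}

\begin{proof}
Take the map $X\to\RR/\ZZ$ from Section~\ref{sec:cones}. Approximate its restriction to $\Gamma$ by a piecewise linear map with finitely many zeros, each an iterated preimage of a vertex. Extend linearly along the segments $\{x\}\times[0,1]$. If the approximation is close enough, this is a height function $\eta_\alpha$ representing $\alpha$.

The graph $\Theta_\alpha$ meets the boundaries of the squares in finitely many points, and all of them flow into vertices of $\Gamma$. Their forward orbits under $f_\alpha$ form a finite set, which we take as the vertex set. Each edge then lies in a square, so the iterates of $f_\alpha$ are locally injective on it. The forward orbit of any open arc of $\Theta_\alpha$ contains an arc of $\Gamma$, and hence all of $X$. So the $f_\alpha$-iterates of the arc cover $\Theta_\alpha$. It follows that $f_\alpha$ is irreducible and expanding, with iterated preimages of vertices dense.

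Reparametrize $\psi$ so that $\eta_\alpha$ increases at unit speed. Map the mapping torus of $f_\alpha$ to $X$ by $(y,t)\mapsto\psi_t(y)$. Map back by $x\mapsto(\psi_{1-t}(x),t)$, where $t=\eta_\alpha(x)\in[0,1]$. Both compositions are time one maps, so these are homotopy equivalences. The map $f_\alpha$ permutes the components of $\Theta_\alpha$ cyclically, and $\alpha$ is primitive, so $\Theta_\alpha$ is connected. The group $\ker\alpha$ is the direct limit of $\pi_1(\Theta_\alpha)$ under $f_\alpha$. As it is finitely generated, the stable quotient is $\varphi_\alpha$.

The periodic points of $f_\alpha$ are the points of $\Theta_\alpha$ on closed orbits, and $o$ contains $\alpha(o)$ of them. Let $v\in o\cap\Gamma$ and $v'\in o\cap\Theta_\alpha$. The semiflow gives germs $(\Gamma,v)\to(\Theta_\alpha,v')$ and $(\Theta_\alpha,v')\to(\Gamma,v)$ whose compositions are iterates of $f$ and $f_\alpha$. They send taken turns to taken turns, since the taken turns of both maps are those crossed by forward images of a single short arc. So they induce an isomorphism $\SW(v)\cong\SW(v')$ that commutes with the return around $o$. The remaining assertions follow from the remark after Theorem~\ref{thm:dkl}.
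\end{proof}

\subsection{Concavity}

\begin{proposition}\label{prop:concave}
Let $\alpha,\beta,\gamma\in C$ be primitive integral classes with $p\alpha+q\beta=r\gamma$, where $p,q,r$ are positive integers. Then
\[
rD(\varphi_\gamma)\ge pD(\varphi_\alpha)+qD(\varphi_\beta).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:rank}, we must show that $rg(\varphi_\gamma)\le pg(\varphi_\alpha)+qg(\varphi_\beta)$. We may assume that $\alpha\neq\beta$, so that they are independent. We build a section for a large cover of the fiber of $\gamma$ out of long pieces of sections for $\alpha$ and $\beta$, and fold each piece optimally.

\emph{The section.} Let $A=(\alpha,\beta)(G)\subseteq\ZZ^2$, and let $I$ be its index. Let $\widehat X\to X$ be the cover with deck group $A$. Lift $\eta_\alpha,\eta_\beta,\eta_\gamma$ to real-valued functions on $\widehat X$. The map $\eta=(\eta_\alpha,\eta_\beta):\widehat X\to\RR^2$ is proper and $A$-equivariant, and $r\eta_\gamma-p\eta_\alpha-q\eta_\beta$ is bounded. Since the three classes are primitive, the kernels of $\alpha,\beta,\gamma$ on $A$ are generated by $(0,I)$, $(I,0)$ and $\frac Ir(q,-p)$ respectively.

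For a large integer $m$, put $\tau=mI(q,-p)$. Let $Z\subset\RR^2$ be the staircase formed by the $\langle\tau\rangle$-translates of the polygonal path through $(0,0)$, $(mIq,0)$ and $\tau$. Its corners lie in $A$. For each $(x,y)$ there is a unique $t$ with $(x-t,y-t)\in Z$. Composing this function with $\eta$ gives a $\tau$-invariant height function with zero set $\eta\inv(Z)$. So
\[
\Theta'=\eta\inv(Z)/\langle\tau\rangle
\]
is a finite graph. Over the vertical side of $Z$ it agrees with a piece of the infinite cyclic cover $\{\eta_\alpha=0\}$ of $\Theta_\alpha$ that is $mp$ periods long. Over the horizontal side it agrees with $mq$ periods of $\{\eta_\beta=0\}$.

\emph{The folds.} Apply Lemma~\ref{lem:stage} to $\bar f_\alpha$ and compose with $\Phi$ and $\iota$. This gives a factorization $\Theta_\alpha\xrightarrow{\rho}\Delta_\alpha\xrightarrow{\theta}\Theta_\alpha$ of some $f_\alpha^n$, with $\rho$ onto and
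\[
\chi(\Delta_\alpha)=1-N_\alpha,\qquad g(\theta)\le g(\varphi_\alpha).
\]
It lifts to a factorization of the flow map $\{\eta_\alpha=0\}\to\{\eta_\alpha=n\}$ through an infinite cyclic cover $\widehat\Delta_\alpha$ of $\Delta_\alpha$. Fix a finite subgraph of $\widehat\Delta_\alpha$ consisting of one lift of each edge. There is a constant $c$, independent of $m$, and a union $E_\alpha$ of $mp-c$ consecutive translates of this subgraph whose preimage lies over the interior of the vertical side. Choose $E_\beta$ in the same way.

Let $\Delta'$ be the quotient of $\Theta'$ obtained by mapping these two preimages onto $E_\alpha$ and $E_\beta$. The rest of $\Theta'$ lies over bounded neighborhoods of the two corners. Since the corners lie in $A$, this remainder and the way it is attached do not depend on $m$ once $m$ is large. By \eqref{eq:rank},
\begin{equation}\label{eq:chi}
\chi(\Delta')=mp(1-N_\alpha)+mq(1-N_\beta)+O(1)=mr(1-N_\gamma)+O(1),
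\end{equation}
where $O(1)$ means bounded as $m\to\infty$.

\emph{Comparison with $\gamma$.} For $l\in\ZZ$, the graph $\Theta^{l}=\{\eta_\gamma=l\}/\langle\tau\rangle$ is a cyclic cover of $\Theta_\gamma$ of degree $mr$. Take $l$ large, depending on $m$. Then the flow map $\Theta^{-l}\to\Theta^{l}$, which is a pullback of $f_\gamma^{2l}$, factors as
\[
\Theta^{-l}\longrightarrow\Theta'\longrightarrow\Delta'\xrightarrow{\ \theta'\ }\Theta^{l}.
\]
The first map is onto because every $\psi_t$ is onto. The last map exists because the orbits through points identified in $\Delta'$ merge in bounded time. On $E_\alpha$ it factors through the lift of $\theta$, and similarly on $E_\beta$. At the remaining points we bound the number of gates by the valence. This gives
\begin{equation}\label{eq:g}
g(\theta')\le mp\,g(\varphi_\alpha)+mq\,g(\varphi_\beta)+O(1).
\end{equation}

Now let $\Phi,\iota,K$ be given by Theorem~\ref{thm:dkl} for $f_\gamma$. Pull back the cover $\Theta^{l+K}\to\Theta_\gamma$ along $\iota$ to a cover of $\bar\Theta_\gamma$. Its further pullback along $\Phi$ is $\Theta^l$. So the corresponding pullback of
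\[
u=\bar f_\gamma^{\,2l+K}=\Phi f_\gamma^{2l}\iota
\]
factors through a surjection onto $\Delta'$, and the second factor still satisfies \eqref{eq:g}. Apply Theorem~\ref{thm:covers} to $u$, for which $g(\varphi_\gamma)\le g_0\le 2N_\gamma-2$. By \eqref{eq:chi} the Euler characteristic term is bounded, so
\[
mr\,g(\varphi_\gamma)\le mp\,g(\varphi_\alpha)+mq\,g(\varphi_\beta)+O(1).
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{Proofs of the Main Results}

The first part of the following proof is Thurston's argument that an integral norm is polyhedral \cite{Thu86}; see also \cite{dlS16}.

\begin{lemma}\label{lem:polyhedral}
Let $C\subset\RR^b\setminus\{0\}$ be an open convex rational polyhedral cone. Suppose $D:C\cap\ZZ^b\to\ZZ_{>0}$ satisfies $D(k\alpha)=kD(\alpha)$ for integers $k\ge1$, and $D(\alpha+\beta)\ge D(\alpha)+D(\beta)$. Then $D$ is the minimum of finitely many integral linear functions, each positive on $C$.
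\end{lemma}

\begin{proof}
Extend a primitive $\alpha\in C$ to a basis $\alpha=\alpha_1,\dots,\alpha_b$ of $\ZZ^b$. Put $D_0=D$ and, for $\beta\in\ZZ^b$,
\[
D_i(\beta)=\lim_{n\to\infty}\bigl(D_{i-1}(\beta+n\alpha_i)-nD_{i-1}(\alpha_i)\bigr).
\]
The terms are defined for large $n$. By superadditivity they are nondecreasing and at most $n_0D_{i-1}(\alpha_i)-D_{i-1}(n_0\alpha_i-\beta)$ for a fixed large $n_0$. So they are eventually constant. Inductively, $D_i$ is integer valued, homogeneous, superadditive and at least $D_{i-1}$. It also satisfies $D_i(0)=0$ and $D_i(\beta+\alpha_j)=D_i(\beta)+D_{j-1}(\alpha_j)$ for $j\le i$. Hence $s_\alpha=D_b$ is an integral linear function with $s_\alpha\ge D$ and $s_\alpha(\alpha)=D(\alpha)$. It is nonzero and nonnegative on $\overline C$, so it is positive on $C$.

Let $\zeta_1,\dots,\zeta_l$ be integral generators of $\overline C$. By Dickson's lemma, the set of vectors $(s_\alpha(\zeta_1),\dots,s_\alpha(\zeta_l))\in\ZZ_{\ge0}^l$ has finitely many minimal elements. The minimum of the corresponding functions $s_\alpha$ is $D$.
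\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D(k\alpha)=kD(\varphi_\alpha)$ for primitive $\alpha\in C$ and $k\ge1$. By Corollary~\ref{cor:sigma} and Proposition~\ref{prop:concave}, this function satisfies the hypotheses of Lemma~\ref{lem:polyhedral}. The formula follows from Proposition~\ref{prop:dimension}.

If some $\varphi_\alpha$ is exceptional, then $\sigma(\bar f_\alpha)=0$. By \eqref{eq:sigma}, $k_o=2$ for every closed orbit, so $\sigma(\bar f_\beta)=0$ for every primitive $\beta\in C$. Corollary~\ref{cor:sigma} shows that $D(\varphi_\beta)=2N_\beta-2$, and that $\varphi_\beta$ is exceptional exactly when its lamination is orientable. By \cite[Theorems B and C]{DGT}, a nonempty set of orientable classes consists of all primitive classes of the cone or of one residue class mod $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lone}]
Put
\[
s_0=2e_C-\sum_o(k_o-2)[o].
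\]
By \eqref{eq:rank} and \eqref{eq:sigma}, $\alpha(s_0)=2N_\alpha-2-\sigma(\bar f_\alpha)$. Now apply Proposition~\ref{prop:lone}.
\end{proof}

Note that $D(\varphi_\alpha)\le\alpha(s_0)$ for every primitive $\alpha\in C$, by Corollary~\ref{cor:sigma}.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $\alpha\in P_k$, then $\alpha(s)\in\{1,\dots,k+1\}$ for some $s\in S$. If every $s\in S$ is positive on the nonzero points of a closed cone, these hyperplanes meet that cone in a compact set. This proves everything except the ``only if'' statement.

Suppose $s\in S$ vanishes at a nonzero point of $\overline C$. Then it vanishes at a nonzero integral $\zeta\in\overline C$. For an integral $\alpha\in C$, the classes $\alpha+j\zeta$ with $j\ge0$ lie on distinct rays of $C$. The primitive classes on these rays all belong to $P_{\alpha(s)}$.
\end{proof}

\begin{example}
Consider the group of \cite[Section 4]{Plu25}, whose fibered cone consists of the classes $jb^*+kr^*$ with $k>\max(0,j)$. Plummer shows that the classes with $k-j=1$ have lone axes, so $s_0$ is the function $k-j$. His Lemmas 3.5, 4.2 and 4.4 and their proofs give a representative of each monodromy with illegal turns at $k-j$ or more distinct vertices. Hence $D=k-j$. No class is exceptional, since $D(r^*)=1\neq4$. So the axis bundle has dimension exactly $k-j$ for every primitive class in this cone.
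\end{example}

\section{Extended Example}\label{sec:example}

We return to the map $f$ of Example~\ref{ex:running}, and write $\varphi$ for the automorphism it represents. The map is fully split and has one vertex, with three gates. So $g(\varphi)=\sigma(f)=1$ and $D(\varphi)=3$. By \eqref{eq:sigma}, no class in its fibered cone $C$ is exceptional.

In $H_1(G;\ZZ)$ we have $a=c$ and $b=0$. Written multiplicatively, this group has as a basis the class $t$ of $a$ and the class $x$ of the closed orbit through the vertex. The class $\alpha_0$ dual to $\varphi$ has $\alpha_0(x)=1$ and $\alpha_0(t)=0$. Lift $f$ to the infinite cyclic cover of the rose with deck group $\langle t\rangle$, fixing the vertices. Its transition matrix, with rows recording the images of $a,b,c$, is
\[
M(t)=\begin{pmatrix}t+t^2&0&1+t+t^2\\ t&0&2+t\\ 0&1&1\end{pmatrix}.
\]
Put
\[
\mathfrak m(x,t)=\det(1-xM(t))=1-(1+t+t^2)x+(t^2-2)x^2+(t+2t^2)x^3.
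\]
This is a version of the McMullen polynomial of \cite{DKL2,AKHR15}, and the orbit count below is a version of its specialization property.

\begin{lemma}\label{lem:degree}
For every primitive integral $\alpha\in C$,
\[
D(\varphi_\alpha)\le 3(N_\alpha-1)-\deg\mathfrak m\bigl(z^{\alpha(x)},z^{\alpha(t)}\bigr).
\]
\end{lemma}

\begin{proof}
For a graph $\Delta$ with gates, let $W(\Delta)\subseteq\RR^{E(\Delta)}$ be the orthogonal complement of the vectors $\delta_v$. It consists of the edge weights that balance at each vertex with two gates, and it is unchanged by subdivision. Give $\bar\Theta_\alpha$ and the stages of $\bar f_\alpha$ the gates defined by the attracting tree. Under the maps of a stage, every preimage of a point with two gates has two gates, and these map bijectively. So pushing weights forward preserves the spaces $W$. Let $P$ be the resulting action of $\bar f_\alpha$ on $W(\bar\Theta_\alpha)$.

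Take the stage $\Delta$ from the proof of Proposition~\ref{prop:dimension}. Ignoring vertices of valence two, it has at most $3N_\alpha-3$ edges and has $D(\varphi_\alpha)$ independent vectors $\delta_v$. A power of $P$ factors through $W(\Delta)$, so
\[
\deg\det(1-zP)\le\dim W(\Delta)\le 3N_\alpha-3-D(\varphi_\alpha).
\]

It remains to compute $\det(1-zP)$. The trace of the $j$th power of the transition matrix of $\bar f_\alpha$ counts the fixed points of $\bar f_\alpha^j$ in the interiors of edges, together with the fixed directions at vertices. By Lemma~\ref{lem:independent}, the quotient of the space of edge weights by $W(\bar\Theta_\alpha)$ has one coordinate for each vertex with two gates. A fixed vertex of this kind contributes $1$ to the trace on the quotient if its gates are preserved, and $-1$ if they are exchanged. It has two fixed directions in the first case and none in the second. So the trace of $P^j$ counts each fixed point with two gates once, and each other fixed point with multiplicity equal to its number of fixed directions.

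For a closed orbit $o$ and $i\ge1$, put $\nu(o,i)=1$ if $k_o=2$. Otherwise let $\nu(o,i)$ be the number of periodic directions fixed by the $i$th return around $o$. By the proof of Lemma~\ref{lem:sections}, these numbers are the same for $f$ and for $\bar f_\alpha$. Therefore
\[
\det(1-zP)=\exp\Bigl(-\sum_{o}\sum_{i\ge1}\frac{\nu(o,i)}{i}\,z^{i\alpha(o)}\Bigr).
\]
The rose has no vertex with two gates. So the same count for $f$, keeping track of homology classes, gives
\[
\mathfrak m(x,t)=\exp\Bigl(-\sum_{o}\sum_{i\ge1}\frac{\nu(o,i)}{i}\,[o]^{i}\Bigr).
\]
The class $\alpha$ is positive on closed orbits and takes each value on only finitely many of them. We may therefore substitute, and we get $\det(1-zP)=\mathfrak m(z^{\alpha(x)},z^{\alpha(t)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The first assertion was checked in Example~\ref{ex:running}. Define $\alpha_\pm$ by $\alpha_\pm(x)=n$ and $\alpha_\pm(t)=\pm1$. These classes are primitive, their rays converge to that of $\alpha_0$ as $n\to\infty$, and $\alpha_++\alpha_-=2n\alpha_0$. For large $n$ they lie in $C$, and \eqref{eq:rank} gives $(N_{\alpha_+}-1)+(N_{\alpha_-}-1)=4n$. The two specializations of $\mathfrak m$ have degrees $3n+2$ and $3n-1$. By Lemma~\ref{lem:degree},
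\[
D(\varphi_{\alpha_+})+D(\varphi_{\alpha_-})\le 12n-(6n+1)<6n=2nD(\varphi).
\]
So $D$ is not linear on any neighborhood of $\alpha_0$.
\end{proof}

\end{document}
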